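# Inconsistency of Moran Eigenvector Projections for Spatial Data on Irregular Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial random effects are routinely replaced by a few eigenvectors of Moran's operator, most recently in spatial function-on-function regression. The practice assumes that the leading eigenvectors represent smooth spatial variation. We show that this fails on irregular maps. On planar maps with $n$ sites and bounded degree, $o(n)$ leading eigenvectors can approximate every continuous field if and only if the variance of the number of neighbors tends to zero. On the Voronoi map of $n$ random sites, the proportion of a field that is lost has a limit that does not depend on the field. The leading $o(n)$ eigenvectors explain none of it, and discarding any fixed proportion of the trailing eigenvectors leaves a positive error. Selection cannot restore a polynomial rate: any $n^{1-\varepsilon}$ eigenvectors, even if chosen with knowledge of the field, leave a squared error of at least $n^{-o(1)}$. The projection-based posterior for a regression function therefore converges to the same biased limit as the non-spatial posterior. Replacing Moran's operator by the graph Laplacian gives the minimax rate for the field, and simultaneous credible intervals with exact asymptotic coverage.

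*Keywords: dimension reduction; eigenvector spatial filtering; function-on-function regression; Moran's operator; Voronoi tessellation*

## 1 Introduction

A hierarchical spatial model has one random effect for each location, and a model for spatial curves has one for each location and basis coefficient. Fitting such models is expensive, so the random effects are often confined to a subspace of dimension $p\ll n$. A standard choice is the span of the leading eigenvectors of Moran's operator, a centered adjacency matrix. In this paper we determine when that subspace can represent a spatial field, and what happens to the inference when it cannot.

Moran eigenvectors are used in several fields. Griffith (2003) and Tiefelsdorf and Griffith (2007) added them to regressions as spatial filters, and Dray et al. (2006) developed them for ecology. Hughes and Haran (2013) built areal mixed models on them, and Bradley et al. (2015) extended these to space and time. Lee and Haran (2022) computed them on a triangular mesh for point-level data, a method called PICAR. Lee et al. (2024) used both constructions in projection-based spatial function-on-function regression (PSFoFR), and recommended $p$ between 5% and 10% of $n$.

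The available theory takes the adequacy of the basis for granted. Barde et al. (2023) obtained Lasso bounds by assuming that the spatial term is sparse in the eigenbasis. Huang (2026) analyzed filtering through the Laplacian spectrum, a description that is exact on regular graphs. There have also been warnings. Brind'Amour et al. (2018) studied the effect of irregular sampling by simulation. Duchin et al. (2021) showed that unequal degrees distort Moran's $I$, and proposed balanced weights. Neither work determines the approximation error of the basis.

Two features make that error hard to analyze.

- *No continuum limit.* Adjacency eigenvectors of an irregular graph need not approach Fourier modes, and usual graph-to-manifold arguments do not apply.
- *Data-driven selection.* Filters may pick individual eigenvectors. Eigenvalue spacings are typically of order $1/n$ or less, which limiting spectral distributions cannot resolve.

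Our contributions are as follows.

- We give a necessary and sufficient condition for consistency of the Moran basis on planar maps of bounded degree (Theorem 3.1).
- On random maps we find the limiting error and show that no rank $p\le(1-\varepsilon)n$ is consistent (Theorem 3.2). We also prove a lower bound that holds for all selections of eigenvectors simultaneously (Theorem 3.3).
- We derive the resulting bias in function-on-function regression (Theorem 4.1), and prove that the Laplacian basis removes it (Theorem 4.2).

Section 2 gives the background. Section 3 contains the approximation theorems, Section 4 applies them to functional regression, and Section 5 discusses what remains open. The lemmas are proved in the supplementary material.

## 2 Background

### 2.1 Projection-Based Spatial Regression

Let $s_1,\dots,s_n\in\mathcal D=[0,1]^2$ be the vertices of a graph with adjacency matrix $A$, degrees $d_i$ and Laplacian $Q=\operatorname{diag}(d_i)-A$. Let $H$ project onto the columns of an $n\times h$ matrix $Z$, and put $H^\perp=I-H$. Moran's operator is
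$$M=H^\perp AH^\perp,$$
which we regard as acting on the range of $H^\perp$. Spatial filtering and PICAR take $Z=\mathbf 1$. Hughes and Haran (2013) take $Z$ to be the design matrix.

Let $\mathcal S_p$ be the span of the columns of $Z$ and of $p$ leading eigenvectors of $M$, with ties broken arbitrarily. We identify a function $w$ on $\mathcal D$ with the vector $(w(s_i))$. Write $\langle u,v\rangle_n=u'v/n$, and define
$$e_n(w,\mathcal S)=\min_{v\in\mathcal S}\|w-v\|_n^2 .$$
This quantity bounds from below the error of every estimator and every posterior draw that lies in $\mathcal S$. The bound holds for any prior and any distribution of the response.

Lee et al. (2024) expand the curves in orthonormal bases $\xi(r)\in\mathbb R^G$ and $\zeta(t)\in\mathbb R^K$. The regression function is then $\Psi(r,t)=\xi(r)'\psi\,\zeta(t)$, and the coefficient matrices satisfy
$$Y=X\psi+W+\mathcal E. \tag{1}$$
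PSFoFR replaces the $n\times K$ spatial effect $W$ by $P\delta$, where the columns of $P$ are Moran eigenvectors.

### 2.2 Spectra of Spatial Graphs

On a $d$-regular graph $A=dI-Q$, so the leading adjacency eigenvectors are the smoothest Laplacian eigenvectors. Laplacian bases are known to give optimal or nearly optimal rates under an assumed eigenvalue growth condition (Kirichenko and van Zanten, 2017), or when the number of neighbors diverges (Green et al., 2021; Rosa and Rousseau, 2024). The limitations of low rank found by Stein (2014) concern fine-scale variation. Ours concern even the smoothest fields.

Our proofs borrow several ideas. High-degree vertices are known to produce localized eigenvectors in networks (Martin et al., 2014; Alt et al., 2021). We use local limits in the manner of Benjamini and Schramm (2001) and Penrose and Yukich (2003). The switches in Appendix B play the role of the free sites of Bourgain and Kenig (2005).

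We also use two classical results.

- *Cauchy interlacing.* Compressing a symmetric matrix to a subspace of codimension $h$ lowers the number of eigenvalues above any level by between $0$ and $h$.
- *Planar separation* (Lipton and Tarjan, 1980). For $m\ge1$, every planar graph on $n$ vertices has a set of at most $Cn/\sqrt m$ vertices whose removal leaves components of size at most $m$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 3 Moran Projections for Spatial Data

### 3.1 Planar Maps

**Assumption 3.1.**

1. The graphs are connected and planar, with degrees at most $\Delta$.
2. The longest edge tends to zero, and the empirical distribution of the sites converges weakly to a law with a positive density.
3. The columns of $Z$ are fixed, linearly independent, continuous functions.

This is the usual infill setting for areal units or a mesh. Let $V_n$ be the empirical variance of $d_1,\dots,d_n$. Theorem 3.1 shows that $V_n$ alone decides whether dimension reduction is possible.

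**Theorem 3.1.** *Under Assumption 3.1, there is a sequence $p=o(n)$ with $e_n(w,\mathcal S_p)\to0$ for every continuous $w$ if and only if $V_n\to0$. If $\mathcal S_p$ is replaced by the span of the eigenvectors of $Q$ with the $p$ smallest eigenvalues, such a sequence always exists.*

*Proof.* We first show that every $w\in\{-1,1\}^n$ satisfies
$$V_n\le C\Delta^3\Big\{e_n(w,\mathcal S_p)^{1/2}+\|Hw\|_n+\frac{w'Qw}{n}+\Big(\frac{p+h}{n}\Big)^{1/3}\Big\}. \tag{2}$$
Let $\theta$ be the $p$th largest eigenvalue of $M$, and put $B=\theta I-A$, so that $\|B\|\le2\Delta$. Let $v$ be the projection of $w$ on the $p$ leading eigenvectors. Since $v'Bv\le0$,
$$w'Bw\le(w-v)'B(w+v)\le4\Delta n\{e_n(w,\mathcal S_p)^{1/2}+\|Hw\|_n\}. \tag{3}$$

Apply planar separation with $m=\{n/(p+h)\}^{2/3}$. By interlacing, at most $p+h$ of the resulting components have an eigenvalue above $\theta$. Remove these components as well. The remaining vertex set $U$ satisfies $|U^c|\le Cn\{(p+h)/n\}^{1/3}$, and the principal submatrix $B_U$ is positive semidefinite. Hence
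$$\|B_Uw_U\|^2\le2\Delta\,w_U'B_Uw_U\le2\Delta(w'Bw+4\Delta|U^c|).$$
The vectors $Bw$ and $B_Uw_U$ agree outside at most $(\Delta+1)|U^c|$ vertices, and $|(Bw)_i|\le2\Delta$. Also $(\theta-d_i)w_i=(Bw-Qw)_i$ and $\|Qw\|^2\le2\Delta w'Qw$. Since $nV_n\le\sum_i(d_i-\theta)^2$, these bounds and (3) give (2).

Suppose now that every continuous function is approximated with $p=o(n)$. Divide $\mathcal D$ into $j^2$ equal squares, and consider the finitely many functions equal to $\pm1$ on each square. The grid lines have limiting mass zero. Each such function therefore satisfies $e_n(w,\mathcal S_p)\to0$ and $w'Qw=o(n)$.

Averaging over the signs shows that one of them has $\|Hw\|_n^2\le h\,m_j+o(1)$, where $m_j$ is the largest limiting mass of a square. By (2), $\limsup V_n\le C\Delta^3(hm_j)^{1/2}$. Letting $j\to\infty$ gives $V_n\to0$.

For the converse, fix an integer $m$. Repeatedly cutting a minimal subtree with at least $m$ vertices from a spanning tree partitions the graph into connected pieces of size between $m$ and $\Delta m$. If $x$ has mean zero on every piece, then $\|x\|^2\le(\Delta m)^2x'Qx$. So $Q$ has at most $n/m$ eigenvalues below $\varepsilon=(\Delta m)^{-2}$. Continuous $w$ satisfy $w'Qw=o(n)$, so the first $\lceil n/m\rceil$ Laplacian eigenvectors approximate them.

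If $V_n\to0$, all but $o(n)$ vertices have a common degree $d$, which may depend on $n$. Then $A-(dI-Q)$ has rank $o(n)$, and $M$ has at most $n/m+o(n)$ eigenvalues above $d-\varepsilon$. The vector $x=H^\perp w$ is $w$ minus a bounded linear combination of fixed continuous functions. Hence $\|(M-dI)x\|_n\le\|(A-dI)x\|_n\to0$, and so $e_n(w,\mathcal S_{\lceil2n/m\rceil})\to0$.

For both bases, a diagonal argument over $m$ and a countable dense set of continuous functions produces a single sequence $p=o(n)$. ∎

On a quasi-uniform triangulation, $\|\cdot\|_n$ is equivalent to the $L^2$ norm of the piecewise linear interpolant. Theorem 3.1 is therefore also a criterion for PICAR meshes.

For example, triangulate a square grid with alternating diagonals, so that degrees 8 and 4 form a checkerboard. Away from the boundary, $A$ acts on vectors that depend only on the color through $\left(\begin{smallmatrix}4&4\\4&0\end{smallmatrix}\right)$. The constant vector has a proportion $1/2-1/\sqrt5$ of its squared norm at the eigenvalue $2-2\sqrt5<0$. Multiplying this decomposition by a centered continuous $w$ gives approximate eigenvectors of $M$ for $Z=\mathbf 1$. Thus, even if all positive eigenvalues are retained, about 5.3% of the variance of every such field is lost in the limit.

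### 3.2 Random Maps

**Assumption 3.2.**

1. The sites are independent and uniform on $\mathcal D$. Two sites are neighbors if their Voronoi cells in $\mathcal D$ share a side.
2. Row $i$ of $Z$ is $z(s_i)'+u_i'$, where $z:\mathcal D\to\mathbb R^h$ is continuous. The $u_i$ are independent $N(0,\Sigma)$ and independent of the sites, and $\int zz'+\Sigma$ is nonsingular.
3. The field $w$ is continuous. Its residual $w_\perp$ after $L^2$ projection on the components of $z$ is not zero.

The first condition is a standard model of an irregular areal map, and away from the boundary the graph is the Delaunay mesh of the sites. The second allows $\Sigma=0$, so it covers both forms of Moran's operator. A random field independent of the sites and the $u_i$ is covered by conditioning on it.

Consider the Delaunay graph of a homogeneous Poisson process with the origin added. Let $m_j$ be the expected number of walks of length $j$ from the origin, and let $m_j^\circ$ be the expected number of closed ones.

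**Lemma 3.1.** *There are unique probability measures $\nu$ and $\mu$ with moments $m_j$ and $m_j^\circ$, and both have an exponential moment. For continuous $f$ and $g$,*
$$\langle f,A^jg\rangle_n\to m_j\langle f,g\rangle_{L^2},\qquad n^{-1}\operatorname{tr}A^j\to m_j^\circ\qquad\text{in probability.}$$

The measure $\mu$ is the limiting distribution of the eigenvalues, while $\nu$ records where a smooth field lies in the spectrum. On a regular map the analogue of $\nu$ is a point mass at the top of the spectrum. Here $\nu$ has the same variance as the degree.

To study the tails, rescale $\mathcal D$ to have side $\sqrt n$, and let the sites form a Poisson process of unit intensity. This process has exactly $n$ points with probability at least $cn^{-1/2}$. Failure probabilities of order $o(n^{-1/2})$ therefore carry over to Assumption 3.2. For a large integer $L$, put
$$k=L^{10},\qquad\kappa=k^{1/4},\qquad R=\lceil e^L\rceil,\qquad\eta=e^{-R/L}.$$
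Place $N_0\ge n/(50R^2)$ disjoint boxes of side $6R$ in the domain.

**Lemma 3.2.** *There is an event, called "the box is good", that depends only on the configuration in the box relative to its center and has probability $\pi_L\ge e^{-5k^2}$. In a good box, the subgraph on the sites within distance $R$ of the center is determined by that configuration. Its extreme eigenvalues $E^\pm$ have unit eigenvectors $\varphi^\pm$ which, extended by zero, satisfy*
$$|E^\pm\mp\sqrt k|\le\kappa,\qquad\varphi^+\ge0,\qquad\mathbf 1'\varphi^\pm\ge1,\qquad\|(A-E^\pm I)\varphi^\pm\|\le\eta .$$
*The vectors $\varphi^\pm$ and $A\varphi^\pm$ are supported in the box.*

Theorem 3.2 identifies the limiting error and shows that it is positive at every reduced rank. Let $p(\theta)$ be the number of eigenvalues of $M$ above $\theta$. Write $\mu_\theta=\mu((-\infty,\theta])$ and $\nu_\theta=\nu((-\infty,\theta])$.

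**Theorem 3.2.** *Under Assumption 3.2, $0<\mu_\theta<1$ and $0<\nu_\theta<1$ for every real $\theta$, and the following hold.*

*(a) If $\theta$ is not an atom of $\mu$ or $\nu$, then $p(\theta)/n\to1-\mu_\theta$ in probability, and*
$$e_n(w,\mathcal S_{p(\theta)})\ge\nu_\theta\|w_\perp\|_{L^2}^2-o_P(1).$$
*When $\Sigma=0$, the left side converges in probability to $\nu_\theta\|w_\perp\|_{L^2}^2$.*

*(b) If $p=o(n)$, then $e_n(w,\mathcal S_p)\ge\|w_\perp\|_{L^2}^2-o_P(1)$.*

*(c) For every $\varepsilon>0$ there is $c_\varepsilon>0$, depending only on $\varepsilon$, such that $p\le(1-\varepsilon)n$ implies $e_n(w,\mathcal S_p)\ge c_\varepsilon\|w_\perp\|_{L^2}^2-o_P(1)$.*

*Proof.* By Lemma 3.1 and the method of moments, the empirical spectral distribution of $A$ converges weakly in probability to $\mu$. Likewise, the normalized spectral measure $\nu_n$ of $\mathbf 1$ under $A$ converges to $\nu$.

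Fix a large $L$. With probability tending to one, at least $\rho n$ boxes are good, where $\rho=e^{-6k^2}$. Their central subgraphs are disjoint and not adjacent. By interlacing, $\mu$ gives mass at least $\rho$ to each of $[\sqrt k-\kappa,\infty)$ and $(-\infty,-\sqrt k+\kappa]$.

By the pigeonhole principle, some $N\ge\rho\eta n/(3\kappa)$ good boxes have $E^-$ within $\eta$ of a common value $E\le-\sqrt k+\kappa$. The sum $\Phi$ of their vectors $\varphi^-$ satisfies
$$\|\Phi\|^2=N,\qquad\mathbf 1'\Phi\ge N,\qquad\|(A-EI)\Phi\|\le2\eta\sqrt N.$$
Split $\Phi$ into its spectral components inside and outside $J=[E-1,E+1]$. This gives $N\le\sqrt{Nn}\,\{\nu_n(J)^{1/2}+2\eta\}$, and so
$$\nu_n(J)^{1/2}\ge\{\rho\eta/(3\kappa)\}^{1/2}-2\eta .$$
The right side does not depend on $n$. It is positive for large $L$, because $\eta$ is doubly exponentially small in $L$. Hence $\nu$ charges $(-\infty,-\sqrt k+\kappa+1]$. The same argument applies to $E^+$. Since $L$ is arbitrary, both measures have support unbounded in both directions.

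For (a), the limit of $p(\theta)/n$ follows from interlacing. Lemma 3.1 and the independence of the $u_i$ show that, for each $j$,
$$Z'A^jw_\perp/n\to0,\qquad Z'A^jZ/n=O_P(1),\qquad Z'Z/n\to\textstyle\int zz'+\Sigma.$$
Put $y=H^\perp w_\perp$. Induction on $j$ gives
$$M^jy=A^jw_\perp+\sum_{i\le j}A^iZb_{ij},\qquad b_{ij}=o_P(1).$$
Thus $\langle y,M^jy\rangle_n$ and $\langle w,M^jy\rangle_n$ both converge to $m_j\|w_\perp\|_{L^2}^2$. In particular, the spectral measure of $y$ under $M$ converges to $\|w_\perp\|_{L^2}^2\,\nu$, weakly and in all moments.

Let $\Pi^\perp$ project onto the orthogonal complement of $\mathcal S_{p(\theta)}$. We obtain $\|\Pi^\perp y\|_n^2\to\nu_\theta\|w_\perp\|_{L^2}^2$. When $\Sigma=0$ we have $\Pi^\perp w=\Pi^\perp y$, which proves the stated limit.

In general, polynomials are dense in $L^2(\nu)$ because $\nu$ has an exponential moment. Approximating the indicator of $(-\infty,\theta]$ by polynomials gives $\langle w,\Pi^\perp y\rangle_n\to\nu_\theta\|w_\perp\|_{L^2}^2$. The lower bound on $\|\Pi^\perp w\|_n^2$ now follows from the Cauchy–Schwarz inequality.

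For (b), $\mu_\theta<1$ implies that $p\le p(\theta)$ with probability tending to one. Apply (a) and let $\theta\to\infty$. For (c), choose a non-atom $\theta$ with $\mu_\theta<\varepsilon$, and take $c_\varepsilon=\nu_\theta$. ∎

### 3.3 Selected Eigenvectors

Theorem 3.2 covers every selection rule whose candidates are the eigenvectors with eigenvalues above a fixed level, such as zero. It does not cover selection from the whole spectrum. For that we show that the energies of different good boxes are separated.

**Lemma 3.3.** *Let $L=\lceil3\log\log n\rceil$ and $\gamma=\exp(-\log^2n)$. For large $n$ and every real $t$,*
$$\Pr(|E^+-t|\le\gamma\mid\text{the box is good})\le n^{-10}.$$

Put $\varrho_n=\exp\{-(\log\log n)^{21}\}$, which tends to zero more slowly than any negative power of $n$. Theorem 3.3 allows the eigenvectors, and their orientation within eigenspaces, to depend on the field itself.

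**Theorem 3.3.** *Under Assumption 3.2, with probability tending to one, $e_n(w,\mathcal S)\ge\varrho_n$ for every subspace $\mathcal S$ spanned by the columns of $Z$ and at most $n\varrho_n$ eigenvectors of $M$.*

*Proof.* Take $L$ and $\gamma$ as in Lemma 3.3, and write $E_a,\varphi_a$ for $E^+,\varphi^+$ in box $a$. Put $N=\pi_LN_0$ and $p=\lfloor N/\log^3n\rfloor$. For large $n$ we have $p\ge n\varrho_n$. By Lemma 3.3 and independence, the $E_a$ of the good boxes are more than $\gamma$ apart, except with probability at most $n^{-8}$.

*Step 1: one fixed function.* Fix a measurable $F:\mathbb R\to\mathbb R^h$. Say that box $a$ detects $F$ if it is good and
$$|\varphi_a'\{w-ZF(E_a)\}|\ge c_0,\qquad c_0=\|w_\perp\|_{L^2}/2.$$
Every function $f=w-b'z$ has $L^2$ norm at least $2c_0$. The normalized functions $f/\|f\|_{L^2}$ lie in the unit sphere of a fixed finite-dimensional space, so they are equicontinuous. Therefore each $f$ has constant sign and satisfies $|f|\ge c_0$ on some square whose side does not depend on $b$. This square contains a fixed proportion of the boxes.

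In each good box of that square, $|\varphi_a'f|\ge c_0$, because $\varphi_a$ is a nonnegative unit vector. Given the sites, the contribution of the $u_i$ is symmetric, so the inequality survives with probability at least $1/2$.

The law of $E_a$ given goodness is the same in all boxes. Integrating over this law, with $b=F(E)$, shows that the expected number of detecting boxes is at least $c_1N$. Here $c_1>0$ does not depend on $F$. The boxes are independent, so by Chernoff's bound at least $c_1N/2$ of them detect $F$, except with probability $e^{-c_1N/8}$.

*Step 2: a finite family.* Consider the functions
$$F(E)=b_0+\sum_{j=1}^p\frac{b_j}{E-\lambda_j}, \tag{4}$$
set to zero at their poles. Require each $\lambda_j$ and each entry of $b_j$ to be a multiple of $\gamma^3$ in $[-n^2,n^2]$. There are at most $\exp(Cp\log^2n)=e^{o(N)}$ such functions. Except with probability $e^{-cN}$, each of them is detected by at least $c_1N/2$ boxes.

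We now condition on having $n$ sites. We may also assume that the eigenvalues of $Z'Z/n$ lie in $[c,C]$.

*Step 3: an arbitrary selection.* Let $v$ be the projection of $w$ on $\mathcal S$. Grouping by eigenvalue, write
$$v=Zb_0+\sum_jv_j,\qquad Mv_j=\lambda_jv_j,$$
with at most $p$ vectors $v_j$. All the terms are mutually orthogonal and have norm at most $C\sqrt n$. Moreover,
$$(A-\lambda_jI)v_j=HAv_j=Zb_j$$
for some $b_j$. Since $\|A\|\le n$, all the $b_j$ and $\lambda_j$ are $O(n)$. Let $F$ be given by (4) with these values, and let $\tilde F$ be obtained by rounding them to the grid of Step 2.

By the separation of the $E_a$, at most $p$ good boxes have $E_a$ at distance less than $\gamma/2$ from some $\lambda_j$. For every other good box, Lemma 3.2 gives
$$\varphi_a'Zb_j=v_j'(A-\lambda_jI)\varphi_a=(E_a-\lambda_j)\varphi_a'v_j+O(\eta\sqrt n).$$
Dividing by $E_a-\lambda_j$, summing over $j$ and rounding, we find
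$$|\varphi_a'v-\varphi_a'Z\tilde F(E_a)|\le C(\eta n^{3/2}/\gamma+n^{5/2}\gamma)=o(1),$$
because $\eta\le\exp(-\log^3n/L)$. Hence at least $c_1N/2-p$ boxes satisfy $|\varphi_a'(w-v)|\ge c_0/2$. The $\varphi_a$ are orthonormal, so Bessel's inequality gives $\|w-v\|^2\ge cN\ge n\varrho_n$. ∎

In particular, no stepwise, Lasso or Bayesian procedure that retains at most $n^{1-\varepsilon}$ eigenvectors can estimate $w$ at any polynomial rate.

## 4 Application to Function-on-Function Regression

**Assumption 4.1.** The data follow (1) with $\psi=\psi_0$, on the Voronoi map of Assumption 3.2, and $G$ and $K$ are fixed.

1. Row $i$ of $X$ is $x(s_i)'+u_i'$, where $x$ is Lipschitz with $\int x=0$. The $u_i$ are independent $N(0,\Sigma)$, with $\Sigma$ positive definite.
2. Row $i$ of $W$ is $w(s_i)'$, where $w:\mathcal D\to\mathbb R^K$ is Hölder continuous with exponent $\beta\in(0,1]$.
3. The entries of $\mathcal E$ are independent $N(0,\tau_0^2)$. The sites, the $u_i$ and $\mathcal E$ are independent.

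Up to centering, this includes the data-generating design of Lee et al. (2024), conditionally on their Gaussian field. Put $\Sigma_x=\int xx'$ and $\Sigma_{xw}=\int xw'$. If $x\ne0$ and $w$ is drawn from a Matérn process, then $\Sigma_{xw}\neq0$ almost surely, even though $w$ is independent of the covariates.

We use the simultaneous credible intervals of Meyer et al. (2015), on a fixed finite grid where $\xi(r)$ and $\zeta(t)$ are nonzero. They are
$$\widehat\Psi(r,t)\pm q_\alpha\operatorname{SD}(r,t),$$
where $\widehat\Psi$ and $\operatorname{SD}$ are the posterior mean and standard deviation. The constant $q_\alpha$ is the posterior $1-\alpha$ quantile of $\max|\Psi-\widehat\Psi|/\operatorname{SD}$.

### 4.1 Moran Projection

Let $Z=\mathbf 1$, and let $P$ be an orthonormal basis of $\mathcal S_p$. Give the entries of $\psi$ independent $N(0,\sigma_\psi^2)$ priors. Give $\delta$ any mixture of centered Gaussian priors. Give the error variance $\tau^2$ a prior that charges $[1,2]$. The three priors are independent, and they include those of Lee et al. (2024).

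Theorem 4.1 shows that the projection asymptotically removes none of the bias of the non-spatial model.

**Theorem 4.1.** *Let Assumption 4.1 hold.*

*(a) If $p=o(n)$, then $\mathbb E(\|\psi-\psi^*\|^2\mid Y)\to0$ in probability, where*
$$\psi^*=\psi_0+(\Sigma_x+\Sigma)^{-1}\Sigma_{xw}.$$
*If the regression functions of $\psi^*$ and $\psi_0$ differ at a grid point, the coverage of the simultaneous intervals tends to zero.*

*(b) If $p=p(\theta)$, with $\theta$ not an atom of $\mu$ or $\nu$, the least squares estimator of $\psi$ converges in probability to*
$$\psi_0+\{\Sigma_x+(\mu_\theta/\nu_\theta)\Sigma\}^{-1}\Sigma_{xw}.$$

*Proof.* (a) Theorem 3.2(b), applied to the components of $x$, shows that they have vanishing projection on $\mathcal S_p$. The $u_i$ contribute $O_P(p+1)$ to $\|P'X\|^2$. Hence $\|P'X\|^2=o_P(n)$.

Write $y=\operatorname{vec}Y$, $\mathbf X=I_K\otimes X$ and $\mathbf P=I_K\otimes P$. Given $\tau^2$ and the covariance $\Sigma_\delta$ of $\operatorname{vec}\delta$, the posterior of $\operatorname{vec}\psi$ is $N(\Lambda^{-1}\mathbf X'Vy,\tau^2\Lambda^{-1})$, where
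$$V=\tau^2(\tau^2I+\mathbf P\Sigma_\delta\mathbf P')^{-1},\qquad\Lambda=\mathbf X'V\mathbf X+(\tau^2/\sigma_\psi^2)I.$$
We have $0\preceq I-V\preceq\mathbf P\mathbf P'$. So $V$ can be replaced by $I$ in $\Lambda/n$ and in $\mathbf X'Vy/n$, at a cost that is $o_P(1)$ uniformly in $\Sigma_\delta$ and $\tau^2$. By the law of large numbers, the conditional mean tends to $\psi^*$ and the conditional variance tends to zero, uniformly over $\tau^2\le T$ for any fixed $T$.

To control large $\tau^2$, note that given $\Sigma_\delta$ the marginal covariance of $y$ is $\tau^2I$ plus a positive semidefinite matrix of rank at most $nK/2$. The marginal likelihood at $\tau^2>T\ge2$, divided by its value at any point of $[1,2]$, is therefore at most
$$(2/T)^{nK/4}\exp(\|y\|^2/2).$$
With probability tending to one, $\|y\|^2\le Cn$. For large $T$, the event $\tau^2>T$ then has exponentially small posterior probability. On this event the conditional second moment of $\psi$ is $O_P(n^2)$. This proves the convergence.

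By Chebyshev's inequality, $q_\alpha^2$ is at most the grid size divided by $\alpha$. The intervals thus shrink to the regression function of $\psi^*$.

(b) Let $\Pi^\perp=I-PP'$. Theorem 3.2(a), polarization and the independence of the $u_i$ give
$$X'\Pi^\perp X/n\to\nu_\theta\Sigma_x+\mu_\theta\Sigma,\qquad X'\Pi^\perp(W+\mathcal E)/n\to\nu_\theta\Sigma_{xw}.$$
The estimation error is the inverse of the first matrix times the second. ∎

Lee et al. (2024, Theorem 3.2) state a consistency result for PSFoFR. Their argument controls the Monte Carlo and truncation errors, but does not compare the posterior with the data-generating function. Theorem 4.1 shows that the two can stay apart.

For $Z=X$, agreement with least squares is already known (Khan and Calder, 2022), and it is forced by $P'X=0$. Theorem 4.1 finds the same limit when no such orthogonality is imposed.

### 4.2 Laplacian Projection and Simultaneous Credible Intervals

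Now let the columns of $P$ be the eigenvectors of $Q$ for its $p$ smallest eigenvalues. They are computed from the same neighborhood information. Use flat priors for $\psi$ and $\delta$, and the prior $d\tau^2/\tau^2$. Write $\lambda_j(Q)$ for the $j$th smallest eigenvalue.

**Lemma 4.1.** *On the Voronoi map, if $2\le p\le n/\log^2n$, then $1/\lambda_{p+1}(Q)=O_P(n/p)$.*

Theorem 4.2 shows that this change of basis restores both estimation and coverage.

**Theorem 4.2.** *Let Assumption 4.1 hold, with $p\to\infty$ and $p\le n/\log^2n$.*

*(a) We have $\mathbb E(n^{-1}\|P\delta-W\|^2\mid Y)=O_P(p/n+p^{-\beta})$.*

*(b) If $p/n^{1/(1+\beta)}\to\infty$, then $\sqrt n\operatorname{vec}(\widehat\psi-\psi_0)$ converges in law to $N(0,\tau_0^2I_K\otimes\Sigma^{-1})$. The posterior of $\sqrt n\operatorname{vec}(\psi-\widehat\psi)$ has the same limit, and the coverage of the simultaneous intervals tends to $1-\alpha$.*

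*Proof.* Let $\Pi^\perp=I-PP'$. Appendix A shows that $\sum_{i\sim j}|s_i-s_j|^2=O_P(1)$. For $f$ with Lipschitz constant $\ell$, Lemma 4.1 therefore gives
$$\|\Pi^\perp f\|_n^2\le\frac{f'Qf}{n\lambda_{p+1}(Q)}=O_P(\ell^2/p).$$
Smoothing $w$ at scale $p^{-1/2}$ changes it by $O(p^{-\beta/2})$ and makes its Lipschitz constant $O(p^{(1-\beta)/2})$. Hence $n^{-1}\|\Pi^\perp W\|^2=O_P(p^{-\beta})$. Treating $x$ and the $u_i$ separately, we obtain
$$X'\Pi^\perp X/n\to\Sigma,\qquad X'\Pi^\perp W=O_P(np^{-(1+\beta)/2})+o_P(\sqrt n). \tag{5}$$

The residual variance therefore converges to $\tau_0^2$. The posterior of $(\psi,\delta)$ is multivariate $t$ with $K(n-p-G)$ degrees of freedom, centered at the least squares estimator, and
$$\widehat\psi-\psi_0=(X'\Pi^\perp X)^{-1}X'\Pi^\perp(W+\mathcal E). \tag{6}$$
By (5) and (6), $\mathbb E(\|\psi-\psi_0\|^2\mid Y)=O_P(n^{-1}+p^{-1-\beta})$. Given $\psi$ and $\tau^2$, the posterior of $\delta$ is Gaussian with mean $P'(Y-X\psi)$ and covariance $\tau^2I$. Adding the errors due to $\Pi^\perp W$, $P'\mathcal E$, $\psi-\psi_0$ and this Gaussian term proves (a).

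Under the condition in (b), the contribution of $W$ to (6) is $o_P(n^{-1/2})$. The contribution of $\mathcal E$ is conditionally Gaussian with covariance $\tau_0^2I_K\otimes(X'\Pi^\perp X)^{-1}$. The posterior scale matrix is the same, with $\tau_0^2$ replaced by the residual variance. This proves both Gaussian limits.

The standardized maximum converges to a nonzero seminorm of the limiting Gaussian vector. Its distribution function is continuous and strictly increasing on $(0,\infty)$, and the coverage statement follows. ∎

With $p\asymp n^{1/(1+\beta)}$, the bound in (a) is $n^{-\beta/(1+\beta)}$. This is the minimax rate for $\beta$-Hölder functions in the plane (Stone, 1982). For a Lipschitz field, about $\sqrt n$ Laplacian eigenvectors thus give a squared error of order $n^{-1/2}$. By Theorem 3.3, no choice of $n^{1-\varepsilon}$ Moran eigenvectors gives any polynomial rate.

## 5 Discussion

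Moran's operator and the Laplacian are interchangeable on regular lattices. On an irregular map, the adjacency matrix multiplies a smooth field by the local degree, which spreads the field across the spectrum. The leading eigenvectors then cannot represent it, and no prior on their coefficients can compensate. The remedy is to subtract the degrees from the diagonal before computing the eigenvectors.

Several questions remain. Our results are asymptotic, and the constants produced by Lemma 3.2 are very small. They do not say how large the loss is on a given map, although it can be computed by projecting a smooth test function on the basis. Theorem 3.3 excludes polynomial rates, but leaves open whether an unrestricted selection of $o(n)$ eigenvectors can be consistent at an extremely slow rate. Finally, Section 4 keeps the number of curve basis functions fixed, and Theorem 4.2 does not choose $p$ from the data.

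## Supplementary Material

In all three appendices, $\mathcal D$ is rescaled to have side $\sqrt n$.

### A Proof of Lemma 3.1

Let $\rho_i$ be the largest distance from $s_i$ to a point of its cell. If $\rho_i\ge t$, then by convexity the cell contains a point at distance exactly $t$, and the open disc of radius $t$ about that point contains no site. A bounded net shows that one of at most $C$ discs of radius $t/2$, centered in the domain, is then empty. Hence
$$\Pr(\rho_i\ge t\mid s_i)\le Ce^{-ct^2}.$$

All neighbors of $s_i$ lie within distance $2\rho_i$. Taking $t$ to be a small multiple of $\sqrt v$ and using a binomial tail bound gives $\Pr(d_i\ge v\mid s_i)\le Ce^{-cv}$. It follows that all edges and cell sides have length $O_P(\sqrt{\log n})$. It also follows that, in the original units, $\mathbb E\sum_{i\sim j}|s_i-s_j|^2\le C$.

Let $\chi_i$ be the number of walks of length $j$ from $s_i$. Hölder's inequality for the stationary random walk gives $\mathbf 1'A^j\mathbf 1\le\sum_id_i^j$ (see also Fiol and Garriga, 2009). Therefore
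$$\mathbb E\chi_1\le C^jj!,\qquad\mathbb E\chi_1^2=n^{-1}\mathbb E\,\mathbf 1'A^{2j}\mathbf 1\le C^{2j}(2j)!.$$

The configurations seen from $s_1$ and $s_2$ converge jointly to independent Poisson processes. The limits are also independent of the original positions of the two sites. In each limit, the graph within $j$ steps of the origin is determined by the points in an almost surely finite disc. So $\chi_1$ and $\chi_2$ are asymptotically independent copies of the walk count whose mean is $m_j$.

Truncating the $\chi_i$, and applying Chebyshev's inequality and the second-moment bound, gives
$$n^{-1}\sum_if(s_i)g(s_i)\chi_i\to m_j\langle f,g\rangle_{L^2}.$$
Edges are uniformly short in the original units. We may therefore evaluate $g$ at the end of each walk instead of its start, which gives the first limit. Closed walks are treated in the same way.

The sequences $m_j$ and $m_j^\circ$ are limits of moment sequences and are bounded by $C^jj!$. Each therefore determines a unique probability measure with an exponential moment. ∎

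### B Proofs of Lemmas 3.2 and 3.3

Align the boxes with the unit grid. In each unit square, draw an equilateral triangle of circumradius $1/20$ about the center. Mark four discs of radius $10^{-4}$, at its corners and at its center. Call the square a *switch* if it has exactly one site in each corner disc, at most one in the central disc, and no others. The switch is *on* if the central site is present.

The cell of the central site is a small triangle. The three Voronoi sides between the corner sites extend beyond that triangle. Turning a switch on therefore adds a vertex of degree three and deletes no edge. Given which squares are switches and all other sites, the switches are on independently with a fixed probability $q\in(0,1/2)$.

Place the origin at the center of a box. Call the box *good* if the following hold.

- (G1) The disc of radius $k+5$ about the origin contains exactly $k+1$ sites. One, the *hub* $o$, is within $k^{-2}$ of the origin. The others, the *ring*, lie one each within $k^{-2}$ of the vertices of a fixed regular $k$-gon of circumradius $k$.
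- (G2) Every disc of radius $L$ in the box contains at most $10L^2$ sites, not counting central sites of switches. If it is disjoint from the disc in (G1), it also contains a switch.

**Proof of Lemma 3.2.** Condition (G1) has probability $e^{-\pi(k+5)^2}(\pi k^{-4})^{k+1}\ge e^{-4k^2}$. Given (G1), a union bound shows that (G2) fails with probability at most $CR^2e^{-cL^2}$. Hence $\pi_L\ge e^{-5k^2}$ for large $L$.

Let $|y|\le2R$, and let $x\ne o$ be a site nearest to $y$. If $|y|\ge k$, then (G2) gives $|x-y|\le3L$.

Suppose instead that $\rho=|y|<k$. Since $x$ is at least as close to $y$ as $o$ is, we have $\rho\ge k/3$. If $\vartheta$ is the angle between $x$ and $y$, then
$$|x-y|^2=(|x|-\rho)^2+4|x|\rho\sin^2(\vartheta/2).$$
The ring site closest in angle makes this expression at most $(k-\rho)^2+10$. So $x$ is a ring site, $\vartheta=O(1/k)$, and $x$ lies within $O(1)$ of $ky/\rho$. The same formula shows that the midpoint of $o$ and any ring site has only these two sites as its nearest sites.

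Within distance $3R/2$ of the origin, the graph is therefore determined by the box and has these properties:

- the neighbors of $o$ are exactly the $k$ ring sites;
- every edge not containing $o$ has length at most $6L$;
- every degree other than that of $o$ is at most $CL^2\le\kappa$.

The central subgraph is thus a star with $k$ edges plus a graph whose adjacency matrix $B$ satisfies $\|B\|\le\kappa$. Weyl's inequality gives $|E^\pm\mp\sqrt k|\le\kappa$.

Let $\iota$ be the indicator of the ring. For $E=E^\pm$, the eigenvector that equals $1$ at $o$ is given elsewhere by
$$(EI-B)^{-1}\iota=\sum_{j\ge0}E^{-j-1}B^j\iota. \tag{7}$$
Its norm lies in $[1,2]$, the sum of its entries is $\pm\sqrt k+O(\kappa)$, and it is nonnegative when $E=E^+$. Normalizing it and choosing its sign gives $\mathbf 1'\varphi^\pm\ge1$.

The residual $(A-EI)\varphi^\pm$ involves only entries at distance at least $R-6L$ from the origin. These are at least $R/(7L)$ steps from the ring. By (7), the residual has norm at most $2\kappa(2\kappa/\sqrt k)^{R/(7L)}\le\eta$. ∎

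**Proof of Lemma 3.3.** We may assume that $|t-\sqrt k|\le\kappa+1$. Give a walk of length $j$ the weight $t^{-j}$. Let
$$\Phi_t=\sum_{j\ge0}t^{-j-2}\iota'B^j\iota$$
be the total weight of the closed walks from $o$ in the central subgraph that do not visit $o$ in between. By (7), $\Phi_{E^+}=1$. Also $|\partial\Phi_t/\partial t|\le1$ in this range of $t$. It therefore suffices to bound the probability that $|\Phi_t-1|\le\gamma$.

Condition on everything except the states of the switches centered at distance between $2k$ and $R/2$. Goodness does not depend on these states. Put $m=\lceil\log^{3/2}n\rceil$ and $\rho_j=2k+jL^5$, so that $\rho_{m+2}<R/2$. At stage $j$, reveal the switches centered within distance $\rho_j+7L$.

For a site $y$ with $|y|>\rho_j$, let $f(y)$ be the weight of the walks from $o$ that do not return to $o$ and first leave the disc of radius $\rho_j$ at their endpoint $y$. These weights are known at stage $j$. Put $S=\sum_yf(y)$.

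The cells crossed by a radial segment contain a path from $o$ out of the disc with at most $C\rho_jL$ edges. Hence $S\ge\exp(-mL^7)$. Fewer than $R^2$ sites have $f(y)>0$, so we can choose $y$ with $f(y)\ge S/R^2$.

By (G2), there is a switch within distance $10L$ of $y$ that is unrevealed at stage $j$ and revealed at stage $j+1$. Fix one, using only the information at stage $j$. We compare its effect with that of all later switches.

*The chosen switch.* With all unrevealed switches off, the cells crossed by a segment join $y$ to one of its corners by a path of at most $CL^2$ edges that avoids $o$. This path is present for all states of the unrevealed switches. Turning the chosen switch on creates the walks that run from $o$ to $y$, follow the path to the new vertex and back, and return from $y$ to $o$. It destroys no walks. Whatever the other states, it therefore increases $\Phi_t$ by at least
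$$f(y)^2t^{-CL^2}\ge S^2e^{-L^3}.$$

*The later switches.* Consider a closed walk through the central site of a switch that is still unrevealed at stage $j+1$. Split it at its first and last vertices outside the disc of radius $\rho_j$. The middle part avoids $o$ and has at least $L^4/6$ edges. All these switches together can therefore change $\Phi_t$ by at most
$$S^2\sum_{\ell\ge L^4/6}(\kappa/t)^\ell\le S^2e^{-L^4}.$$

Since $mL^7=o(\log^2n)$, we have $S^2(e^{-L^3}-e^{-L^4})>2\gamma$. So, given all the other states revealed at stage $j+1$, at most one state of the chosen switch can be completed to a configuration with $|\Phi_t-1|\le\gamma$.

The conditional probability that such a completion still exists after stage $j+1$, given stage $j$, is thus at most $1-q$. After $m$ stages, the probability is at most $(1-q)^m\le n^{-10}$. ∎

### C Proof of Lemma 4.1

Put $m=\lfloor\sqrt{p/2}\rfloor$ and $\ell=\sqrt n/m\ge\log n$. Divide the domain into $m^2$ blocks of side $\ell$. Extend $v\in\mathbb R^n$ to be constant on each Voronoi cell. Let $\nabla v$ be its vector of differences across cell sides, so that $\|\nabla v\|^2=v'Qv$.

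For each site $s_i$, telescope along the segment from $s_i$ to a uniform point of its block. This gives
$$v_i-(\text{average of }v\text{ over that block})=(T\nabla v)_i,$$
where $|T_{ie}|$ is the probability that the segment crosses side $e$. That probability is at most the angle subtended by $e$ at $s_i$.

Let $y_e$ be the midpoint of $e$, and let $\omega_e$ be one plus its length. With probability tending to one, all sides are shorter than $\ell$, and then
$$|T_{ie}|\le\frac{C\omega_e}{1+|s_i-y_e|}\,\mathbf 1\{|s_i-y_e|\le2\ell\}.$$

Index unit squares by $\mathbb Z^2$. Let $N_a$ count the sites in square $a$, and put
$$\Omega_a=\sum_{y_e\in a}\omega_e^2\le\sum_id_i(1+2\rho_i)^2\,\mathbf 1\{\operatorname{dist}(s_i,a)\le\rho_i\}.$$
Grouping the last sum by unit squares, the tail bounds of Appendix A and Minkowski's inequality give $\mathbb E\Omega_a^4\le C$. Also $\mathbb EN_a^4\le C$.

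Put $J(a)=\mathbf 1\{|a|\le3\ell\}/(1+|a|)$. On the event above,
$$\operatorname{tr}(TT')^2\le C\sum_{a,a',b,b'}N_aN_{a'}\Omega_b\Omega_{b'}\,J(a-b)J(a'-b)J(a-b')J(a'-b').$$
By the inequalities of Hölder and Young, the right side has expectation at most
$$Cn\|J*J\|_2^2\le Cn\|J\|_{4/3}^4\le Cn\ell^2.$$
The $(m^2+1)$th largest singular value $\sigma$ of $T$ therefore satisfies $\sigma^4=O_P(n\ell^2/m^2)=O_P(\ell^4)$.

Require all block averages of $v$ to vanish, and $\nabla v$ to be orthogonal to the first $m^2$ right singular vectors of $T$. These are at most $2m^2\le p$ linear constraints. Under them, $\|v\|^2=\|T\nabla v\|^2\le\sigma^2v'Qv$. The Courant–Fischer theorem gives $1/\lambda_{p+1}(Q)\le\sigma^2=O_P(n/p)$. ∎

## References

Alt, J., Ducatez, R. and Knowles, A. (2021). Extremal eigenvalues of critical Erdős–Rényi graphs. *Annals of Probability* 49.

Barde, S., Cherodian, R. and Tchuente, G. (2023). Moran's *I* Lasso for models with spatially correlated data. arXiv:2310.02773.

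Benjamini, I. and Schramm, O. (2001). Recurrence of distributional limits of finite planar graphs. *Electronic Journal of Probability* 6.

Bourgain, J. and Kenig, C. E. (2005). On localization in the continuous Anderson–Bernoulli model in higher dimension. *Inventiones Mathematicae* 161.

Bradley, J. R., Holan, S. H. and Wikle, C. K. (2015). Multivariate spatio-temporal models for high-dimensional areal data with application to Longitudinal Employer-Household Dynamics. *Annals of Applied Statistics* 9.

Brind'Amour, A., Mahévas, S., Legendre, P. and Bellanger, L. (2018). Application of Moran eigenvector maps (MEM) to irregular sampling designs. *Spatial Statistics* 26.

Dray, S., Legendre, P. and Peres-Neto, P. R. (2006). Spatial modelling: a comprehensive framework for principal coordinate analysis of neighbour matrices (PCNM). *Ecological Modelling* 196.

Duchin, M., Murphy, J. M. and Weighill, T. (2021). Measuring segregation via analysis on graphs. arXiv:2112.10708.

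Fiol, M. A. and Garriga, E. (2009). Number of walks and degree powers in a graph. *Discrete Mathematics* 309.

Green, A., Balakrishnan, S. and Tibshirani, R. J. (2021). Minimax optimal regression over Sobolev spaces via Laplacian eigenmaps on neighborhood graphs. arXiv:2111.07394.

Griffith, D. A. (2003). *Spatial Autocorrelation and Spatial Filtering*. Springer.

Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Hughes, J. and Haran, M. (2013). Dimension reduction and alleviation of confounding for spatial generalized linear mixed models. *Journal of the Royal Statistical Society, Series B* 75.

Khan, K. and Calder, C. A. (2022). Restricted spatial regression methods: implications for inference. *Journal of the American Statistical Association* 117.

Kirichenko, A. and van Zanten, H. (2017). Estimating a smooth function on a large graph by Bayesian Laplacian regularisation. *Electronic Journal of Statistics* 11.

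Lee, B. S. and Haran, M. (2022). PICAR: an efficient extendable approach for fitting hierarchical spatial models. *Technometrics* 64.

Lee, H., Oh, D., Choi, S. and Park, J. (2024). Bayesian function-on-function regression for spatial functional data. arXiv:2401.08175.

Lipton, R. J. and Tarjan, R. E. (1980). Applications of a planar separator theorem. *SIAM Journal on Computing* 9.

Martin, T., Zhang, X. and Newman, M. E. J. (2014). Localization and centrality in networks. *Physical Review E* 90.

Meyer, M. J., Coull, B. A., Versace, F., Cinciripini, P. and Morris, J. S. (2015). Bayesian function-on-function regression for multilevel functional data. *Biometrics* 71.

Penrose, M. D. and Yukich, J. E. (2003). Weak laws of large numbers in geometric probability. *Annals of Applied Probability* 13.

Rosa, P. and Rousseau, J. (2024). Nonparametric regression on random geometric graphs sampled from submanifolds. arXiv:2405.20909.

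Stein, M. L. (2014). Limitations on low rank approximations for covariance matrices of spatial data. *Spatial Statistics* 8.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Annals of Statistics* 10.

Tiefelsdorf, M. and Griffith, D. A. (2007). Semiparametric filtering of spatial autocorrelation: the eigenvector approach. *Environment and Planning A* 39.
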